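\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}
\def\Z{{\mathbb Z}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\cO{{\mathcal O}}\def\FF{{\mathcal F}}\def\cP{{\mathcal P}}
\def\cM{{\mathcal M}}\def\cC{{\mathcal C}}\def\cK{{\mathcal K}}
\def\SL{{\rm SL}}\def\GL{{\rm GL}}\def\SO{{\rm SO}}\def\Ad{{\rm Ad}}
\def\Aut{{\rm Aut}}\def\Vol{{\rm Vol}}\def\gen{{\rm gen}}\def\ind{{\rm ind}}
\def\df{{\rm def}}\def\ba{{\mathbf a}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}{\noindent {\bf Proof:}}{$\Box$ \vspace{2 ex}}

\title{The Shankar--Tsimerman heuristic for cubic, quartic,\\ and quintic fields at every height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Shankar and Tsimerman derived Bhargava's conjecture on $S_d$-number fields
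from a heuristic count of algebraic integers of one particular height, and
proved this count for $d=3$. We prove it for $d=3$, $4$, and $5$, at every
height, with a power saving. We deduce asymptotics for the number of fields
with an unusually small integral generator, and the exact order of magnitude
of the number of $S_d$-polynomials of large index. The method is to show that
the normalized count does not depend on the height, and to evaluate it where
the fields are nearly monogenic.
\end{abstract}

\section{Introduction}

Let $N(S_d,X)$ be the number of degree-$d$ number fields with Galois group
$S_d$ and absolute discriminant at most $X$. Its growth is one of the basic
problems of arithmetic statistics. Bhargava \cite{Bmass} conjectured that
$N(S_d,X)\sim c_dX$, where $c_d$ is a product of local masses. This is a
theorem of Davenport--Heilbronn \cite{DH} for $d=3$ and of Bhargava
\cite{B4,B5} for $d=4,5$. Power saving error terms were obtained in
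\cite{BBP,ST5}.

Shankar and Tsimerman \cite{ST} proposed a finer statement which accounts for
the conjecture. Consider pairs $(K,\alpha)$, where $K$ is an $S_d$-field with
discriminant of size $X$, and $\alpha\in\cO_K/\Z$ is nonzero and has height at
most $Y$. Sorting the minimal polynomials by the index $[\cO_K:\Z[\alpha]]$
leads to a prediction, of order $X^{1/2}Y^{d-1}$, for the number of pairs.
Their Main Heuristic Assumption is that the prediction is right when
$Y=X^{1/(2d-2)+o(1)}$, the height at which a typical field first contains such
an $\alpha$. They show that the assumption implies Bhargava's conjecture, and
they verify the prediction when $d=3$ and $Y$ is slightly larger than
$X^{1/4}$.

In this paper, we prove the prediction for $d=3$, $4$, and $5$, for all $X$
and $Y$, with a power saving (Theorem \ref{main}). The range goes down to
$Y\asymp X^{1/(d(d-1))}$, below which there are no pairs. In its lower part
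the fields being counted are very sparse. For $d=5$ there are as few as
$X^{7/10}$ of them, far fewer than the error term in \cite{ST5}. As
consequences, we count the fields having an integral generator of height less
than $Y$ (Theorem \ref{short}), and we show that the proportion of monic
polynomials which have Galois group $S_d$ and index at least $n_0$ is of order
$1/n_0$, throughout the possible range of $n_0$ (Corollary \ref{tail}).

Earlier work is concentrated near the two ends of this range. Near
$Y=X^{1/(2d-2)}$, the count is an average of an unbounded function of the
lattice $\cO_K/\Z$, whose shape is equidistributed by work of Terr for $d=3$
and Bhargava--Harron \cite{BH} for $d\leq5$. The lower end is governed by the
squarefree sieve of Bhargava--Shankar--Wang \cite{BSW}. Upper bounds for the
number of polynomials of large index, in all degrees, are given there and in
\cite{AGH,BSW2}. In between, Bhargava--Hanke--Shankar \cite{BHS} count cubic
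fields with an element of small index, which is closely related to our case
$d=3$, as is the Eisenstein twist of Shintani's zeta function studied by
Hough--Lee \cite{HL}. Vemulapalli \cite{Vem} studies the growth exponents of
the number of orders of degree at most $5$ with nearly prescribed successive
minima. We know of no earlier asymptotic for quartic or quintic fields at
intermediate heights.

Unlike \cite{ST}, we use the parametrizations of rings of small rank. For
small $Y$, the points that we want lie deep in the cusp, in a region which
\cite{B4,B5} treat as an error term. We show that for each $Y$ almost all of
them lie near one place in the cusp, and that this place moves along a
polygonal path as $Y$ varies. We do not compute the main term there. We show
only that it is proportional to $Y^{d-1}$, as a consequence of the uniqueness
of invariant measures. Following the path to its end, we reach a range where
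the index is so small that the polynomials can be counted directly. The
averaging over fundamental domains is Bhargava's, and a passage to parabolic
subgroups in the cusp appears in \cite{SSSW}. From \cite{ST} we take the local
computations and the idea of bounding the tail of the sieve by counting fields
of smaller discriminant. We prove nothing for $d\geq6$, and we have not
computed the exponent in the power saving.

The paper has two further sections. In \S2 we state our results and reduce
them to an upper bound and an invariance statement. In \S3 we prove these two
statements.

\section{The heuristic at every height}

Fix $d\in\{3,4,5\}$, let $\FF_d$ be the set of isomorphism classes of
degree-$d$ $S_d$-fields, and put
\[
y_-=\frac1{d(d-1)},\qquad y_+=\frac1{2d-2},\qquad R=Y^{\binom d2}X^{-1/2}.
\]
Let $E$ run over the \'etale $\R$-algebras of degree $d$. We identify $E/\R$
with the trace zero subspace $E^0$. For $u\in E^0$, let $|u|$ be the largest
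absolute value of a conjugate of $u$, and let $\Delta(u)$ be the discriminant
of its characteristic polynomial. We normalize the measure $du$ on $E^0$ so
that $T_K:=\cO_K/\Z$ has covolume $|\Delta(K)|^{1/2}$ when $K\otimes\R=E$.

A {\it height} is a Lipschitz function $h:\bigsqcup E\to\R_{\geq0}$ which is
invariant under automorphisms, satisfies $h(tx)=|t|h(x)$, and vanishes only at
$0$. Following \cite{ST}, let $S_K(Y)$ be the set of
$\alpha\in\cO_K\setminus\Z$ with trace in $\{0,\ldots,d-1\}$ and
$h(\alpha)<Y$. Let $U$ be the set of monic polynomials of degree $d$ with
trace in $\{0,\ldots,d-1\}$, and let $U(\Z)^\gen$ consist of the integral ones
with Galois group $S_d$. The height $h(f)$ is that of $x\in\R[x]/f$, and
$\ind(f)$ is the index of $\Z[x]/f$ in the maximal order. Let $\sigma(n)$ be
the density in $U(\widehat\Z)$ of the polynomials of index $n$. Finally, put
\[
\cC=\prod_p\Bigl(1-\frac1p\Bigr)\sum_{[K_p:\Q_p]=d}\frac{|\Delta(K_p)|_p}{\#\Aut(K_p)},
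\qquad
c_h=\cC\sum_E\frac{\Vol\{u\in E^0:h(u)<1\}}{\#\Aut(E)},
\]
where $K_p$ runs over \'etale algebras. Our main result is as follows.

\begin{theorem}\label{main}
There is an absolute constant $\kappa>0$ with the following property. Fix a
height $h$ and $\delta>1$. Then for all $X\geq2$ and $Y\geq1$,
\begin{multline*}
\sum_{\substack{K\in\FF_d\\X<|\Delta(K)|<\delta X}}|S_K(Y)|
=\sum_{n\geq1}\sigma(n)\Vol\bigl\{f\in U(\R):h(f)<Y,\ n^2X<|\Delta(f)|<\delta n^2X\bigr\}\\
+O(X^{1/2-\kappa}Y^{d-1}).
\end{multline*}
Both sides equal
$\bigl(c_h(\sqrt\delta-1)+O(R^{-\kappa}+X^{-\kappa})\bigr)X^{1/2}Y^{d-1}$.
\end{theorem}

The case $Y=X^{y_++o(1)}$ is the Main Heuristic Assumption of \cite{ST}.

\begin{theorem}\label{short}
Let $\epsilon>0$ and $X^{y_-+\epsilon}\leq Y\leq X^{y_+-\epsilon}$. For some
$\kappa(\epsilon)>0$, the number of $K\in\FF_d$ with $X<|\Delta(K)|<\delta X$
and $S_K(Y)\neq\emptyset$ is
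\[
\Bigl(\frac{c_h(\sqrt\delta-1)}{2\zeta(d-1)}+O(X^{-\kappa(\epsilon)})\Bigr)X^{1/2}Y^{d-1}.
\]
\end{theorem}

\begin{cor}\label{tail}
For all $Y,n_0\geq1$, we have
\[
\#\{f\in U(\Z)^\gen:h(f)<Y,\ \ind(f)\geq n_0\}\ll Y^{\binom{d+1}2-1}/n_0.
\]
The reverse inequality holds whenever $n_0\leq cY^{\binom d2}$, for a small
constant $c>0$.
\end{cor}

In \S2.1 we smooth the count and state what is needed from \S3. In \S2.2 we
evaluate the prediction. Small and large heights are treated in \S2.3 and
\S2.4, and the three results are deduced in \S2.5. From now on $X$ is large,
and $\kappa$ denotes a small positive constant which may decrease from line to
line.

\subsection{The smoothed count and setup}

Fix $C_0>1$. A {\it test function} is a nonnegative Lipschitz function
$\Phi(u,s)$ on $\bigsqcup E^0\times\R$, invariant under automorphisms, and
supported where $|u|$ and $s$ lie in $[1/C_0,C_0]$. Let $\|\Phi\|$ be the sum
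of its supremum and its Lipschitz constant. For $f\in U(\R)$, let $u_f$ be the
class of $x$ in $(\R[x]/f)/\R$. We define
\begin{align*}
N(X,Y)&=\sum_{K\in\FF_d}\ \sum_{0\neq u\in T_K}\Phi\Bigl(\frac uY,\frac{|\Delta(K)|}X\Bigr),\\
\cP(X,Y)&=\sum_{n\geq1}\sigma(n)\int_{U(\R)}\Phi\Bigl(\frac{u_f}Y,\frac{|\Delta(f)|}{n^2X}\Bigr)df.
\end{align*}
Let $N^*(X,Y)$ be the part of $N(X,Y)$ in which $u$ is primitive in $T_K$. The
following is proved in \S3.

\begin{theorem}\label{input}
\begin{itemize}
\item[{\rm(a)}] For all $X\geq1$ and $Y>0$, there are
$O_\epsilon(X^{1/2+\epsilon}Y^{d-1})$ pairs $(K,u)$ with $K\in\FF_d$,
$|\Delta(K)|\leq X$, $0\neq u\in T_K$, and $|u|\leq Y$.
\item[{\rm(b)}] For each $y_0\in(y_-,y_+]$ there is $\eta>0$ such that
$N^*(X,Y)/Y^{d-1}$ varies by $O(\|\Phi\|X^{1/2-\eta})$ as $Y$ ranges over
$[X^{y_0-\eta},X^{y_0+\eta}]$.
\item[{\rm(c)}] Suppose that $y_0<y_+$ and that $Y$ is in this range. There
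are $O(X^{1/2-\eta}Y^{d-1})$ pairs $(K,u)$, with $|\Delta(K)|\asymp X$, $u$
primitive, and $|u|\asymp Y$, for which $T_K\setminus\Z u$ has an element of
length at most $X^\eta Y$.
\end{itemize}
\end{theorem}

\subsection{Computing the prediction}

\begin{lemma}\label{sigma}
For $x>0$, we have $\sum_{n\leq x}n^2\sigma(n)=\cC x+O(x^{1-\kappa})$.
\end{lemma}
\begin{proof}
The index is invariant under translation, so $\sigma(n)=\prod_p\sigma_p(v_p(n))$,
where $\sigma_p(k)$ is the measure of the set of monic $f\in\Z_p[x]$ of degree
$d$ and index $p^k$. The change of variables in \cite[\S2.3]{ST} gives
\[
p^k\sigma_p(k)=\sum_{K_p}\frac{|\Delta(K_p)|_p}{\#\Aut(K_p)}
\Vol\{\alpha\in\cO_{K_p}:v_p(I(\alpha))=k\},
\]
where $I$ is the index form. For $p>d$ the ring $\cO_{K_p}$ is monogenic, so
$I\not\equiv0\pmod p$. As only finitely many $K_p$ have $p\leq d$, the volume
above is $O(p^{-ck})$ for an absolute $c>0$, and it is $O(1/p)$ for $k\geq1$.
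If $K_p$ is unramified, then $I$ modulo $p$ is a product of distinct linear
forms over $\overline{\mathbb F}_p$, so the volume is $O(p^{-2})$ for
$k\geq2$. The unramified algebras have total mass $1$, and the ramified ones
have total mass $1/p+O(p^{-2})$ by \cite{Bmass}. It follows that
$p^k\sigma_p(k)\ll p^{-\max(2,ck)}$ for $k\geq2$, and that
$\sigma_p(0)=1+O(p^{-2})$. Summing the display over $k$ then gives
$p\sigma_p(1)=1/p+O(p^{-2})$.

Thus $\sum n^{2-s}\sigma(n)$ is $\zeta(s)$ times a Dirichlet series which
converges absolutely at $s=1-\kappa$ and equals $\cC$ at $s=1$. The lemma
follows by convolution.
\end{proof}

Passing from coefficients to roots, and writing $z=R|\Delta(u)|^{1/2}$, we have
\begin{equation}\label{P1}
\cP(X,Y)=X^{1/2}Y^{d-1}\sum_E\frac1{\#\Aut(E)}\int_{E^0}z\sum_n\sigma(n)\Phi(u,z^2/n^2)\,du.
\end{equation}
We apply Lemma \ref{sigma} and partial summation to the sum over $n$. Since
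$|\Delta(u)|^{-\kappa/2}$ is locally integrable, this gives
\begin{equation}\label{P2}
\frac{\cP(X,Y)}{X^{1/2}Y^{d-1}}=\sum_E\frac{\cC}{\#\Aut(E)}
\iint\Phi(u,s)\,du\,\frac{ds}{2\sqrt s}+O(\|\Phi\|R^{-\kappa}).
\end{equation}
The same computation applies, with error $O(R^{-\kappa})$, to the indicator
function $\Phi_0$ of $\{h(u)<1,\ 1<s<\delta\}$.

\subsection{Small heights}

\begin{lemma}\label{small}
There is an absolute $\tau>0$ such that, whenever $R\leq X^\tau$,
\begin{equation}\label{smooth}
N(X,Y)=\cP(X,Y)+O(\|\Phi\|X^{1/2-\kappa}Y^{d-1}).
\end{equation}
\end{lemma}
\begin{proof}
Put $\Phi_n(f)=\Phi(u_f/Y,|\Delta(f)|/n^2X)$. This vanishes unless $n\ll R$,
so we may assume $R\gg1$. It is supported in a box of volume $O(B)$, where
$B=Y^{\binom{d+1}2-1}=RX^{1/2}Y^{d-1}$. We have
\[
N(X,Y)=\sum_{n,q}\mu(q)\sum_{\substack{f\in U(\Z)^\gen\\ nq\mid\ind(f)}}\Phi_n(f).
\]
Let $Z=X^{2\tau}$. A polynomial occurring with $q>Z$ occurs $O(X^\epsilon)$
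times, and its field has discriminant $O(Y^{d(d-1)}/Z^2)$. By Theorem
\ref{input}(a), these terms contribute $O(\|\Phi\|X^\epsilon B/Z)$.

We have $k\mid\ind(f)$ exactly when $k^{-1}(\Z[x]/f)/(\Z[x]/f)$ has a subgroup
of order $k$ consisting of integral elements. This condition depends only on
$f$ modulo $k^d$, and its density is $\sum_{k\mid n'}\sigma(n')$. On the
support of $\Phi_n$, the roots of $f$ are at distance $\gg YR^{-O(1)}$ from
each other. Hence $\Phi_n$ has Lipschitz constant $O(\|\Phi\|R^{O(1)})$ once
the box is rescaled to have sides of length $1$. The box contains
$O(BY^{-1/2})$ integral polynomials outside $U(\Z)^\gen$, by the large sieve
form of Hilbert's irreducibility theorem \cite[Chapter 3]{Serre}. So in the
terms with $q\leq Z$ we may replace each inner sum by its density times
$\int\Phi_n$, with total error $O(\|\Phi\|X^{O(\tau)}BY^{-1/2})$. (The integral
of $\Phi_n$ is the same for each of the $d$ values of the trace.)

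Restoring the terms $q>Z$ in the resulting main term gives $\cP(X,Y)$. The
cost is $O(\|\Phi\|B\sum_{n'>Z}n'^{\epsilon}\sigma(n'))$, which is
$O(\|\Phi\|X^\epsilon B/Z)$ by Lemma \ref{sigma}. Since $Y\gg X^{1/20}$, all
the errors are acceptable for small $\tau$.
\end{proof}

\subsection{Large heights}

\begin{proposition}\label{allY}
The estimate \eqref{smooth} holds for all $Y>0$.
\end{proposition}
\begin{proof}
Let $Y_1=X^{y_1}$ be the value of $Y$ at which $R=X^\tau$. By Lemma
\ref{small} and \eqref{P2}, it suffices to show that $N(X,Y)/Y^{d-1}$ varies
by $O(\|\Phi\|X^{1/2-\kappa})$ for $Y\geq Y_1$.

We have $N(X,Y)=\sum_{k\geq1}N^*(X,Y/k)$. Apply Theorem \ref{input}(b) for
$k\leq X^{\eta/2}$, and Theorem \ref{input}(a) for larger $k$. This proves the
claim on the range $|\log_XY-y_0|<\eta/2$. Finitely many such intervals cover
$[y_1,y_+]$, so the claim holds for $Y_1\leq Y\leq X^{y_++\kappa}$.

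Now let $Y\geq X^{y_++\kappa}$ and $|\Delta(K)|\asymp X$. Let
$\ell_1\leq\cdots\leq\ell_{d-1}$ be the successive minima of $T_K$, so that
$\ell_1\ll X^{y_+}$. Then
\[
\sum_{u\in T_K}\Phi(u/Y,s)=\frac{Y^{d-1}}{|\Delta(K)|^{1/2}}\int\Phi(u,s)\,du
+O\bigl(\|\Phi\|(Y/\ell_1)^{d-2}\bigr).
\]
Indeed, if $\ell_{d-1}\leq Y$, this follows by comparing the sum with the
integral. Otherwise both are bounded by the error term. By Theorem
\ref{input}(a), applied to dyadic ranges of $\ell_1$, the errors add up to
$O(\|\Phi\|X^{1/2+y_++\epsilon}Y^{d-2})$. This proves the claim in the
remaining range.
\end{proof}

\subsection{Conclusion}

\noindent{\bf Proof of Theorem \ref{main}:}
We may assume $R\gg1$, since otherwise the sum over $K$ and the sum over $n$
both vanish. A dyadic partition of unity in $|u|$ extends Proposition
\ref{allY} to functions $\Phi$ supported on $|u|\leq C_0$. Put
$\varepsilon=X^{-\kappa/2}\gg1/Y$. We have $h(f)=h(u_f)+O(1)$. Hence there are
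such functions $\Phi^-\leq\Phi_0\leq\Phi^+$, of norm $O(1/\varepsilon)$, for
which the sum over $K$ lies between the two values of $N$, and the sum over
$n$ lies between the two values of $\cP$. We may take $\Phi^+$ and $\Phi^-$ to
be bounded by $1$, and to agree unless one of $h(u)-1$, $s-1$, $s-\delta$ is
$O(\varepsilon)$.

The integral in \eqref{P1} for $\Phi^+-\Phi^-$ is $O(\varepsilon)$. To see
this, note that $z\sum_{n\asymp z}\sigma(n)\ll1$ by Lemma \ref{sigma}. Also,
for each $n$ and each ray in $E^0$, the point $u$ is confined to three
intervals of relative length $O(\varepsilon)$. The bound follows on summing
over dyadic ranges of $|u|$. Thus both sums equal the value of $\cP$ for
$\Phi_0$, up to $O(X^{1/2-\kappa/2}Y^{d-1})$, and \eqref{P2} finishes the
proof. $\Box$

\vspace{2ex}
\noindent{\bf Proof of Theorem \ref{short}:}
Changing $Y$ by $O(1)$, it is enough to count the fields having a nonzero
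$u\in T_K$ with $h(u)<Y$. Apply Theorem \ref{main} and M\"obius inversion,
with the tail bounded by Theorem \ref{input}(a). This shows that the number of
pairs $(K,u)$ with $u$ primitive and $h(u)<Y$ is twice the claimed expression.
Cover $[y_-+\epsilon/2,y_+-\epsilon]$ by finitely many of the intervals in
Theorem \ref{input}, and let $\eta<\epsilon$ be at most their smallest radius.
Part (a) lets us discard the pairs with $|u|<YX^{-\eta/2}$. Part (c) then lets
us discard those for which $T_K\setminus\Z u$ has an element of height less
than $Y$. Each remaining field accounts for exactly two pairs. $\Box$

\vspace{2ex}
\noindent{\bf Proof of Corollary \ref{tail}:}
The fields which occur have $|\Delta(K)|\ll Y^{d(d-1)}/n_0^2$. The upper bound
follows by summing Theorem \ref{main} over dyadic ranges. For the lower bound,
fix a nonzero $\Phi$ supported away from $\Delta(u)=0$, so that $N(X,Y)$ counts
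only polynomials of index $\asymp R$. Choose $X$ so that $R/n_0$ is a large
constant. If $c$ is small, then $X$ is large, and Proposition \ref{allY} and
\eqref{P2} give $N(X,Y)\gg Y^{\binom{d+1}2-1}/R$. $\Box$

\subsection{Remarks}

\begin{enumerate}
\item The heights in \cite{ST} are continuous but need not be Lipschitz. Such
a height can be squeezed between Lipschitz ones. Theorem \ref{main} therefore
holds for it with error $o(X^{1/2}Y^{d-1})$ as $X,R\to\infty$.
\item Letting $Y\to\infty$ recovers the known asymptotics for $N(S_d,X)$, with
a power saving. The constant is found entirely from monic polynomials of small
index. No volume of a fundamental domain is computed.
\end{enumerate}

\section{The number of fields having a small integer}

This section is devoted to the proof of Theorem \ref{input}. In \S3.1 we
recall the parametrizations, and in \S3.2 we determine the path in the cusp.
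Parts (a) and (c) are proved in \S3.3. We describe the points near the path in
\S3.4, bound the tail of the sieve in \S3.5, and prove part (b) in \S3.6.

\subsection{The parametrizations}

For $d=3,4,5$, put $r=1,2,5$, and let $V$ be, respectively, the space of
\begin{itemize}
\item binary cubic forms, with coefficients $a_{ijk}$ ($i\leq j\leq k$);
\item pairs of ternary quadratic forms, with coefficients $a_{ij},b_{ij}$
($i\leq j$);
\item quadruples $(A,B,C,D)$ of alternating $5\times5$ matrices, with entries
$a_{jk},b_{jk},c_{jk},d_{jk}$ ($j<k$).
\end{itemize}
An element of $V$ is a homogeneous map of degree $6-d$ from $\R^{d-1}$, with
basis $e_i$, to the alternating $(d-3)$-forms on $\R^r$, with basis $e'_j$.
The group $\GL_{d-1}\times\GL_r$ acts on the right by substitution. Let
$G=\SL_{d-1}\times\SL_r$.

For coordinates $\chi,\chi'$, we write $\chi\leq\chi'$ if the letter and each
index of $\chi$ come no later than those of $\chi'$. We call the following
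coordinates the {\it pivots}:
\[
a_{111}\ \ (d=3);\qquad b_{11},a_{13},a_{22}\ \ (d=4);\qquad
a_{25},a_{34},b_{15},b_{24},c_{14},d_{13},c_{23}\ \ (d=5).
\]
A coordinate is {\it low} if it is strictly less than a pivot. Every other
coordinate is greater than or equal to a pivot. We use the following results
from \cite{DH,H3,H4,B4,B5,SK}.

\begin{itemize}
\item[(P1)] Let $\Lambda$ be $\Z$, $\Q$, $\R$, or $\C$. Each $v\in V(\Lambda)$
determines a $\Lambda$-algebra $\cO_v$ of rank $d$, with an identification
$\cO_v/\Lambda=\Lambda^{d-1}$. Its structure constants are integer polynomials
in $v$. For $g=(g_1,g_2)\in G(\Lambda)$ and $\rho\in\Lambda^\times$, the map
$\rho^rg_1$ is induced by an isomorphism $\cO_{\rho vg}\to\cO_v$.
\item[(P2)] The discriminant $\Delta(v)$ of $\cO_v$ is irreducible over $\C$,
of degree $\dim V=2r(d-1)$. The set $\Delta\neq0$ is a single orbit of
$\C^\times\times G(\C)$, with finite stabilizers. So the real points with
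$|\Delta|=1$ form finitely many $G(\R)$-orbits.
\item[(P3)] Call $v\in V(\Q)$ {\it generic} if its algebra is an $S_d$-field.
This property is preserved by $\GL_{d-1}(\Q)\times\GL_r(\Q)$, and $G(\Z)$ acts
freely on the set $V(\Z)^\gen$ of generic integral points. The maximal order
of an $S_d$-field comes from exactly two $G(\Z)$-orbits. An order of content
$k$ comes from $O(k^6)$ orbits, the content being the largest $k$ for which
the order is $\Z+k\cO'$ with $\cO'$ an order. Maximality at $p$ depends only
on $v$ modulo $p^2$.
\item[(P4)] If $v$ is generic and $\pi$ is a pivot, then $\chi(v)\neq0$ for
some $\chi\leq\pi$.
\end{itemize}

If the conclusion of (P4) fails, then for $d=3$ the form has a rational root.
For $d=4$, either the two conics have a common rational point or the first is
singular. For $d=5$, one of the five points cut out by $v$ lies in a rational
plane in $\mathbb P^3$; see \cite[Lemma 10]{B5}.

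Let $u(v)\in\cO_v/\Lambda$ be the element $e_1$. Let $H\subset G$ be the
stabilizer of $e_1$, and let $L=\SL_{d-2}\times\SL_r$ be its standard Levi
subgroup. Each pair $(K,u)$ with $u$ primitive corresponds to two
$H(\Z)$-orbits on $V(\Z)^\gen$.

\subsection{The path in the cusp}

A {\it weight} is a vector $w=(\lambda_1,\ldots,\lambda_{d-1};\mu_1,\ldots,\mu_r)$
with $\sum\lambda_i=1/2$ and $\sum\mu_j=0$. We write
$\lambda_{ij}=\lambda_j-\lambda_i$ and $\mu_{jk}=\mu_k-\mu_j$. The positive
roots $\beta$ of $L$ are the $\lambda_{ij}$ with $2\leq i<j$ and the
$\mu_{jk}$ with $j<k$. The element
\[
t_w=X^{1/\dim V}\cdot\bigl({\rm diag}(X^{\lambda_i-y_+}),{\rm diag}(X^{\mu_j})\bigr)
\in\R_{>0}\times G(\R)
\]
multiplies each coordinate $\chi$ by a power $X^{w(\chi)}$. For example,
$w(b_{jk})=\lambda_2+\mu_j+\mu_k-\frac1{10}$ when $d=5$. In all cases
$\sum_\chi w(\chi)=1$.

We call $w$ {\it admissible} if $\lambda_{i,i+1}\geq0$, $\mu_{j,j+1}\geq0$,
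and $w(\pi)\geq0$ for all $i$, $j$, and pivots $\pi$. We call it
{\it $\tau$-admissible} if these quantities are all at least $-\tau$. The
{\it defect} of $w$ is
\[
\df(w)=\sum_\beta\beta(w)+\sum_\chi\min(0,w(\chi)).
\]

\begin{lemma}\label{path}
The admissible weights form a bounded set, on which $\df\geq0$. For each
$y\in[y_-,y_+]$, exactly one admissible weight has $\lambda_1=y$ and defect
$0$. For $d=4,5$, it is obtained by interpolating linearly between the weights
below.
\[
\begin{array}{c|c|c}
\multicolumn{3}{c}{d=4}\\
y&\lambda/y&\mu_{12}/y\\\hline
1/6&(1,1,1)&0\\
1/8&(1,\frac32,\frac32)&0\\
1/10&(1,2,2)&1\\
1/12&(1,2,3)&2
\end{array}
\qquad
\begin{array}{c|c|c}
\multicolumn{3}{c}{d=5}\\
y&\lambda/y&(\mu_{12},\mu_{23},\mu_{34},\mu_{45})/y\\\hline
1/8&(1,1,1,1)&(0,0,0,0)\\
1/10&(1,\frac43,\frac43,\frac43)&(0,0,0,0)\\
1/14&(1,2,2,2)&(1,0,0,0)\\
1/18&(1,2,3,3)&(1,1,0,1)\\
1/20&(1,2,3,4)&(1,1,1,1)
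\end{array}
\]
\end{lemma}
\begin{proof}
Give the pivots, in the order listed, the multiplicities $n_\pi$ equal to
$(1)$, $(3,2,1)$, or $(9,6,3,2,4,5,1)$. Expanding gives
\begin{equation}\label{index}
\sum_\pi n_\pi w(\pi)=\binom d2\lambda_1-\frac12.
\end{equation}
The numbers $w(\pi)$ are affine coordinates on the space of weights. Indeed,
for $d=5$, a displacement which preserves them changes every
$\lambda_{i,i+1}$ and $\mu_{j,j+1}$ by the same amount. It fixes $\lambda_1$
by \eqref{index}, and it fixes $\sum\lambda_i$, so it is zero. The other
degrees are immediate. Boundedness now follows from \eqref{index}, since
$\lambda_1\leq y_+$. We also see that any proper subset of the pivots gives
independent characters of the diagonal torus of $L$.

There is a bijection $\chi\mapsto\beta_\chi$ from the low coordinates to the
positive roots of $L$ such that $w(\chi)+\beta_\chi(w)=w(\pi_\chi)$ for a
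pivot $\pi_\chi$. For $d=3$ both sets are empty. For $d=4$ the triples
$(\chi,\beta_\chi,\pi_\chi)$ are $(a_{11},\mu_{12},b_{11})$ and
$(a_{12},\lambda_{23},a_{13})$. For $d=5$ they are the columns of
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{cccc|cc|c|c|cc|ccc}
a_{12}&a_{15}&a_{23}&a_{24}&a_{13}&a_{14}&b_{12}&b_{23}&b_{14}&c_{12}&b_{13}&c_{13}&d_{12}\\
\mu_{15}&\mu_{12}&\mu_{35}&\mu_{45}&\mu_{14}&\mu_{13}&\mu_{25}&\mu_{34}&\lambda_{23}&\mu_{24}&\lambda_{24}&\lambda_{34}&\mu_{23}\\
a_{25}&a_{25}&a_{25}&a_{25}&a_{34}&a_{34}&b_{15}&b_{24}&c_{14}&c_{14}&d_{13}&d_{13}&d_{13}
\end{array}
\]
If $w$ is admissible, only low coordinates can have negative weight. Therefore
\begin{equation}\label{defect}
\df(w)=\sum_{\chi\ {\rm low}}\min\bigl(\beta_\chi(w),w(\pi_\chi)\bigr)\geq0.
\end{equation}

Suppose that $d=5$ and that every term vanishes. We abbreviate $w(\chi)$ to
$\chi$. If $a_{25}>0$, then $\mu_{15}=0$. So $d_{13}\geq a_{25}>0$, and hence
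$\lambda_{24}=0$. If $a_{25}=0$, then also $a_{34}=0$, since otherwise
$\mu_{14}=0$ and $a_{34}=a_{12}\leq0$. If in addition $b_{15}>0$, then
$\mu_{25}=0$. So $d_{13}\geq b_{15}>0$, and hence $\lambda_{24}=0$. If instead
$b_{15}=0$, then $b_{13},b_{14}\leq0$, and the corresponding terms of
\eqref{defect} force $d_{13}=c_{14}=0$. Finally, one of $\mu_{34}$ and
$b_{24}$ vanishes. Thus one of the following systems of equations holds:
\[
\begin{array}{ll}
\mu_{12}=\mu_{23}=\mu_{34}=\mu_{45}=\lambda_{23}=\lambda_{34}=0&(\lambda_{12},a_{25}\geq0);\\
a_{25}=\mu_{23}=\mu_{34}=\mu_{45}=\lambda_{23}=\lambda_{34}=0&(\mu_{12},b_{15}\geq0);\\
a_{25}=a_{34}=b_{15}=c_{14}=d_{13}=\mu_{34}=0&(\mu_{23},b_{24}\geq0);\\
a_{25}=a_{34}=b_{15}=c_{14}=d_{13}=b_{24}=0&(\mu_{34},c_{23}\geq0).
\end{array}
\]
Each system defines the line through two consecutive weights of the table, and
the inequalities cut out the segment between them. Conversely, these segments
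are admissible, and \eqref{defect} vanishes on them.

For $d=4$, the same reasoning gives the three segments on which
$\mu_{12}=\lambda_{23}=0$, $b_{11}=\lambda_{23}=0$, and $b_{11}=a_{13}=0$. For
$d=3$ there is nothing more to prove.
\end{proof}

\subsection{An upper bound}

We regard a test function as the $H(\R)$-invariant function
$\Phi(v)=\Phi(u(v),|\Delta(v)|)$ on $V(\R)$. By (P1) and (P2), $H(\R)$ acts
properly on the set $\Delta\neq0$. Moreover, the set where $|u(v)|$ and
$|\Delta(v)|$ lie in $[1/2C_0,2C_0]$ is compact modulo $H(\R)$. Let
$\cK=\SO_{d-2}\times\SO_r$. Fix a smooth $\cK$-invariant function $F_0\geq0$,
compactly supported in the set $\Delta\neq0$, whose integral $F_0^H$ over
$H(\R)$ is positive on the set just described. Then $F=\Phi F_0/F_0^H$ satisfies
\[
\|F\|\ll\|\Phi\|,\qquad\int_{H(\R)}F(vg^{-1})\,dg=\Phi(v).
\]

Let $\ba=t_w$, where $\lambda_1=\log_XY$, the other $\lambda_i$ are equal, and
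$\mu=0$. It commutes with $L$ and normalizes $H$. By (P1),
$\Phi(v\ba^{-1})=\Phi(u(v)/Y,|\Delta(v)|/X)$. For any $H(\Z)$-invariant
function $\omega\geq0$, unfolding gives
\begin{equation}\label{avg}
\sum_{v\in V(\Z)^\gen/H(\Z)}\omega(v)\Phi(v\ba^{-1})
=\int_{H(\R)\ba/H(\Z)}\ \sum_{v\in V(\Z)^\gen}\omega(v)F(vg^{-1})\,dg,
\end{equation}
where $dg$ is the right translate by $\ba$ of Haar measure. We choose a
fundamental domain inside the Siegel set of elements $g=kt_w\nu$. Here
$k\in\cK$, the element $\nu$ is upper triangular unipotent with bounded
entries, $\lambda_1=\log_XY$, and $\beta(w)\geq-O(1/\log X)$ for all $\beta$.
In these coordinates,
\begin{equation}\label{haar}
dg=X^{-1/2-\sum_\beta\beta(w)}\,Y^{d-1}\,dk\,d^\times t_w\,d\nu.
\end{equation}

\begin{lemma}\label{box}
Let $1/\log X\ll\tau\leq1$. Consider the pairs $(g,v)$ in \eqref{avg} for
which $F(vg^{-1})\neq0$ and every nonzero element of $\cO_v/\Z$ has length at
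least $YX^{-\tau}$. For such pairs, $w$ is $O(\tau)$-admissible. If
$\omega=1$, then those with $\df(w)\geq\vartheta$ contribute
$O(\|\Phi\|X^{1/2-\vartheta+O(\tau)+\epsilon}Y^{d-1})$.
\end{lemma}
\begin{proof}
The length of $x\in\Z^{d-1}=\cO_v/\Z$ is comparable to
$X^{y_+}\|g_1x\|$. So $\Z e_1+\Z e_2$ has covolume
$\asymp X^{\lambda_1+\lambda_2}$, and Minkowski's theorem gives
$\lambda_{12}\geq-O(\tau)$. The entries of $t_w\nu t_w^{-1}$ are therefore at
most $X^{O(\tau)}$, and $|\chi(v)|\leq X^{w(\chi)+O(\tau)}$ for all $\chi$.
Now (P4) shows that $w$ is $O(\tau)$-admissible, and hence bounded. The number
of possible $v$ is at most
\[
X^{O(\tau)}\prod_\chi\max(1,X^{w(\chi)})=X^{1-\sum_\chi\min(0,w(\chi))+O(\tau)}.
\]
The lemma follows on integrating against \eqref{haar}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{input}(a):}
We may assume $|\Delta(K)|\asymp X$. By the proof of \eqref{defect}, a
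$\tau$-admissible weight has defect at least $-O(\tau)$. Lemma \ref{box}, with
$\tau\asymp1/\log X$, thus shows that there are
$O(X^{1/2+\epsilon}\ell^{d-1})$ fields for which the minimum of $T_K$ lies in
$[\ell,2\ell]$. Each of them contains $O((Y/\ell)^{d-1})$ of the elements $u$.
We sum over the $O(\log X)$ dyadic values $1\ll\ell\ll X^{y_+}$. $\Box$

\subsubsection*{Cutting off the rest of the cusp}

From now on we fix $y_0\in(y_-,y_+]$, and let $w_0$ be the corresponding
weight in Lemma \ref{path}. We assume $|\log_XY-y_0|\leq\eta$, where $\eta$ is
sufficiently small in terms of $y_0$. Implied constants in exponents may
depend on $y_0$, but not on $\eta$. A quantity is {\it negligible} if it is
$O(\|\Phi\|X^{1/2-2\eta}Y^{d-1})$.

\begin{lemma}\label{local}
Apart from a negligible amount, the right side of \eqref{avg} with $\omega=1$
comes from elements $g$ with $|w-w_0|=O(\eta)$.
\end{lemma}
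\begin{proof}
The bound $O(X^{1/2+\epsilon}\ell^{d-1})$ above applies to all generic
$G(\Z)$-orbits, maximal or not. The last successive minimum of $\cO_v/\Z$ is
$\gg X^{y_+}\geq YX^{-\eta}$. So if the first is $\asymp\ell\leq Y$, then the
lattice has $O(X^\eta(Y/\ell)^{d-2})$ elements of length $O(Y)$. Hence the
orbits with $\ell<YX^{-4\eta}$ contribute a negligible amount.

By Lemma \ref{box}, we may now assume that $w$ is $O(\eta)$-admissible and has
defect $O(\eta)$. Put
\[
\Theta(w)=|\lambda_1-y_0|+\max(0,\df(w))+\sum_l\max(0,-l(w)),
\]
where $l\geq0$ runs over the inequalities defining admissibility. Then
$\Theta(w)=O(\eta)$. The function $\Theta$ is continuous and piecewise linear,
and by Lemma \ref{path} it vanishes only at $w_0$. So
$\Theta(w)\gg|w-w_0|$ on bounded sets, and the lemma follows.
\end{proof}

\noindent{\bf Proof of Theorem \ref{input}(c):}
For a pair $(g,v)$ in \eqref{avg}, every element of $\cO_v/\Z$ outside
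$\Z e_1$ has length $\gg X^{\lambda_2}$. If $y_0<y_+$, then
$\lambda_{12}(w_0)>0$. So the claim follows from Lemma \ref{local}, with a
fixed $\Phi$. $\Box$

\subsection{Points near the path}

Write $V=V_-\oplus V_0\oplus V_+$ according to the sign of $w_0(\chi)$, and
put $V_\geq=V_0\oplus V_+$. Choose $\gamma>0$ such that every nonzero
$w_0(\chi)$ has absolute value at least $2\gamma$. By Lemma \ref{path}, we
have $V=V_+$ except in the cases below. The last column groups the coordinates
of $V_0$ into {\it blocks}. Here $A'$ is the alternating matrix
$(a_{jk})_{2\leq j,k\leq5}$, and $\Xi$ is the matrix with rows
$(c_{13},c_{14})$ and $(d_{13},d_{14})$.
\[
\begin{array}{c|c|l|l}
d&y_0&V_-&\mbox{blocks of }V_0\\\hline
4&1/8&\mbox{none}&(a_{11},b_{11})\\
&(1/10,1/8)&a_{11}&b_{11}\\
&1/10&a_{11}&b_{11};\ (a_{12},a_{13})\\
&(1/12,1/10)&\mbox{all low}&b_{11};\ a_{13}\\\hline
5&1/10&\mbox{none}&A\\
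&(1/14,1/10)&a_{12},\ldots,a_{15}&A'\\
&1/14&a_{12},\ldots,a_{15}&A';\ \mbox{the $3\times4$ matrix }(b_{1j},c_{1j},d_{1j})\\
&(1/18,1/14)&\mbox{all low but }b_{23},c_{13}&a_{25};\ a_{34};\ b_{15};\ \Xi\\
&1/18&\mbox{all low but }b_{23},c_{13}&a_{25};\ a_{34};\ b_{15};\ \Xi;\ (b_{23},b_{24})\\
&(1/20,1/18)&\mbox{all low}&a_{25};\ a_{34};\ b_{15};\ b_{24};\ c_{14};\ d_{13}
\end{array}
\]
Let $V_0^\circ\subset V_0$ be the open set where every block has the largest
possible rank. If $V_0=0$, then $V_0^\circ$ is a point.

Let $M\subset L$ be the block diagonal subgroup whose roots are those
vanishing at $w_0$, and let $Q\subset L$ be the upper parabolic subgroup with
Levi subgroup $M$. Let $P$ be the inverse image of $Q$ in $H$. We denote the
Lie algebras of the unipotent radicals by $\mathfrak n_Q$ and $\mathfrak n_P$.
The group $P$ preserves $V_\geq$ and $V_+$. Its unipotent radical acts
trivially on $V_\geq/V_+$, because $\lambda_{12}(w_0)>0$ whenever $V_0\neq0$.
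Let $\widetilde M$ be generated by $M$, the scalars, and the diagonal matrices
of $\GL_{d-1}\times\GL_r$.

\begin{lemma}\label{structure}
\begin{itemize}
\item[{\rm(a)}] The map $V_\geq(\Z)^\gen/P(\Z)\to V(\Z)^\gen/H(\Z)$ is a
bijection. The $V_0$-component of any generic point of $V_\geq(\Q)$ lies in
$V_0^\circ$.
\item[{\rm(b)}] The set $V_0^\circ(\R)$ is a finite union of open
$M(\R)$-orbits. Each $x\in V_0^\circ(\Z)$ is carried to a fixed point $x_0$ by
an element of $\widetilde M(\Q)$ of height at most $(2+|x|)^{O(1)}$. In
particular, $x+V_+(\Q)$ contains a generic point.
\item[{\rm(c)}] There is a polynomial $J$ on $V_0$, with no zero on
$V_0^\circ$, such that for $m\in\widetilde M$ we have
$J(xm)=\det(m|V_-)\det(\Ad\,m|\mathfrak n_Q)^{-1}J(x)$. For $x\in V_0^\circ$,
the action map $(x+V_+)\times L\to V$ is a submersion.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $d=5$. Given $v$, we construct full flags in $\Q^5$ and
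$\Q^4/\Q e_1$ in six steps. Choose
\begin{enumerate}
\item $e'_1$ in the kernel of $A$, so that $a_{12}=\cdots=a_{15}=0$;
\item $e'_2$ modulo $e'_1$, so that $b_{12}=c_{12}=d_{12}=0$;
\item the hyperplane $\langle e'_1,\ldots,e'_4\rangle$, so that $a_{23}=a_{24}=0$;
\item $e_2$ modulo $e_1$, so that $b_{13}=b_{14}=0$;
\item $e'_3$ in this hyperplane, modulo $e'_1,e'_2$, so that $b_{23}=0$;
\item $e_3$ modulo $e_1,e_2$, so that $c_{13}=0$.
\end{enumerate}
The first step is possible because $A$ has odd size. Each later step imposes
$j$ homogeneous linear equations on $j+1$ unknowns. So every partial choice
can be completed, and at the end all low coordinates vanish. If $v$ is
generic, then all pivots are now nonzero by (P4). This means that $A$ has rank
$4$ and each linear system has full rank, so the choice at each step was
unique. For $d=4$ there are two such steps: choose $e'_1$ with $a_{11}=0$, and
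then $e_2$ with $a_{12}=0$.

In each row of the table, $V_-$ consists of the coordinates killed by an
initial segment of the steps. The group $Q$ is the stabilizer of the partial
flag chosen in these steps. Since $L(\Z)$ is transitive on rational flags, we
obtain the bijection. The remaining steps take place in $Q(\Q)$, and afterwards
the nonzero pivots give each block the largest possible rank.

(b) By row and column operations in $M$, we can make every coordinate of $x$
vanish except the pivots. (When $d=5$ and $y_0=1/14$, take $e'_2$ in the
kernel of the $3\times4$ block, extend it to a basis adapted to $A'$, and then
use $\SL_3$.) The pivots in $V_0$ form a proper subset of all the pivots, so
the real diagonal torus of $L$ can make them $\pm1$. Diagonal matrices in
$\widetilde M(\Q)$ make them equal to $1$, one at a time. For $d=5$, rescale
$e'_5,e'_4,e'_3,e'_1,e_3,e_4$ in turn to normalize
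$a_{25},b_{24},a_{34},b_{15},c_{14},d_{13}$. For $d=4$, rescale $e'_2$ and
$e_3$. Thus there are finitely many real orbits. They are permuted
transitively by $\widetilde M(\R)$, so they are all open. The last assertion
now follows from (a) and (P3).

(c) Let $\mathfrak n_Q^-$ be opposite to $\mathfrak n_Q$. Since
\eqref{defect} vanishes at $w_0$, the map $\chi\mapsto\beta_\chi$ matches the
coordinates of $V_-$ with the roots of $\mathfrak n_Q$, and
$w_0(\pi_\chi)=0$ for these $\chi$. For $v\in V_\geq$, let $J(v)$ be the
determinant of the map $\mathfrak n_Q^-\to V/V_\geq$ given by $\xi\mapsto v\xi$.
It obeys the stated transformation law. It is not identically zero, because
$V_\geq L=V$ by the construction in (a).

The torus acts on $J$ through $\prod_{\chi\in V_-}\pi_\chi$, which has weight
zero at $w_0$. So $J$ involves only the coordinates of $V_0$. Being
semi-invariant, it has no zero on the $\widetilde M$-orbit $V_0^\circ$.
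Finally, at any point of $x+V_+$, the directions in $V_+$ and in the Lie
algebra of $M$ span $V_\geq$ by (b). The directions in $\mathfrak n_Q^-$ span
$V/V_\geq$.
\end{proof}

Define the boxes
\[
B(\tau)=\{v\in V(\Z):|\chi(v)|\leq X^{w_0(\chi)+\tau}\mbox{ for all }\chi\}.
\]
For $\tau<\gamma$ they lie in $V_\geq$. Let $\eta\leq\tau$, and let
$g=kt_w\nu$ with $\nu$ bounded and $|w-w_0|\leq\tau$. If $v$ is integral and
$F(vg^{-1})\neq0$, then $v\in B(O(\tau))$. By \eqref{haar} and the vanishing
of $\df(w_0)$,
\begin{equation}\label{size}
\Vol\{g:|w-w_0|\leq\tau\}\cdot\#B(O(\tau))\ll X^{1/2+O(\tau)}Y^{d-1}.
\end{equation}

\subsection{The sieve}

\subsubsection*{Bounds on non-generic elements}

\begin{lemma}\label{hit}
Let $x\in V_0^\circ(\Z)$ with $|x|\leq X$. In any cube of side $X^\gamma$ in
$x+V_+(\Z)$, the proportion of non-generic points is $O(X^{-\gamma/3})$.
\end{lemma}
\begin{proof}
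The characteristic polynomial of $u(v)$ has Galois group $S_d$ over the
function field of $x_0+V_+$, since one of its specializations does. So the
non-generic points of $x_0+V_+(\Q)$ form a thin set. A thin set is a finite
union of sets, each of which misses a fixed positive proportion of the classes
modulo $p$, for all $p$ in a set of positive density \cite[\S3.6]{Serre}. By
Lemma \ref{structure}(b), the same holds uniformly for $x+V_+$, once
$O(\log X)$ primes are omitted. The lemma now follows from the large sieve.
\end{proof}

\subsubsection*{Bounds on non-maximal elements}

For $v\in V$, lift $u(v)$ to $\alpha\in\cO_v$, and put
\[
\Delta_1(v)=\det({\rm Tr}\,\alpha^{i+j})_{0\leq i,j\leq d-1},\qquad
\Delta_2(v)=\det({\rm Tr}\,\alpha^{i+j})_{0\leq i,j\leq d-2}.
\]
These are $H$-invariant integer polynomials. By the Cauchy--Binet formula,
they vanish together exactly when $\alpha$ has at most $d-2$ distinct
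eigenvalues. For $v\in V(\Z)^\gen$, let $e(v)=\gcd(\Delta_1(v),\Delta_2(v))$.

\begin{lemma}\label{gcd}
For all $C_1,C_2>0$ there is $C_3$ such that, for small $\eta$, the generic
points with $e(v)>X^{C_3\eta}$ form a proportion $O(X^{-C_2\eta+\epsilon})$ of
$B(C_1\eta)$.
\end{lemma}
\begin{proof}
We first show that $\Delta_1$ and $\Delta_2$ are coprime. By (P1) and (P2),
their common zeros in the set $\Delta\neq0$ have codimension at least $2$. So
the only possible common factor is $\Delta$. For a large prime $p$, take a
root of a monic $S_d$-polynomial congruent to
$(x^2-p)(x-1)\cdots(x-d+2)$ modulo $p^2$. It is a multiple of a primitive
$u\in T_K$, and the corresponding $v$ satisfies $p\mid\Delta(v)$ and
$p\nmid\Delta_2(v)$. Hence $\Delta\nmid\Delta_2$.

By Lemma \ref{structure}(a), it suffices to treat the part of the box in one
fiber $x+V_+$, with $x\in V_0^\circ(\Z)$ and $|x|\ll X^{C_1\eta}$. By Lemma
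\ref{structure}(c), the two polynomials remain coprime on this fiber. Let $k$
be the degree of $\Delta_1$ there. If $k=0$, then
$e(v)\leq|\Delta_1(x)|\leq X^{O(\eta)}$, and we are done.

Otherwise, choose a bounded $\xi\in V_+(\Z)$ at which the degree-$k$ part of
$\Delta_1$ takes a value $b\neq0$. Then $|b|\leq X^{O(\eta)}$, and $b$ is the
leading coefficient of $z\mapsto\Delta_1(v+z\xi)$ for every $v$ in the fiber.
We eliminate $z$, as in the sieve of Ekedahl and Poonen \cite{Poonen}. This
gives a nonzero integer polynomial $\psi$ on the fiber, of bounded degree and
height $X^{O(1)}$, such that $e(v+z\xi)\mid\psi(v)$ for all integers $z$. It
vanishes at a proportion $O(X^{-\gamma})$ of the points in the box.

Put $W=X^{C_2\eta}\leq X^\gamma$, and fix $v$ with $\psi(v)\neq0$. Then
$\psi(v)$ has $O(X^\epsilon)$ divisors $e$. Suppose that $e>|b|W^k$ and
$e\mid\Delta_1(v+z\xi)$. For each $p\mid e$, one of the $k$ roots
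$z_i\in\overline\Q_p$ satisfies $v_p(z-z_i)\geq v_p(e/b)/k$. There are
$O(X^\epsilon)$ ways to choose these roots, and each choice determines $z$
modulo an integer which is at least $W$. So only $O(X^\epsilon)$ integers
$|z|\leq W$ have $e(v+z\xi)>|b|W^k$. Averaging over $v$ in the box, enlarged
by a bounded factor, proves the lemma.
\end{proof}

\begin{lemma}\label{nonmax}
There is a constant $C_4$ such that the orbits with
$[\cO_K:\cO_v]>Z:=X^{C_4\eta}$, where $K=\cO_v\otimes\Q$, make a negligible
contribution to \eqref{avg} with $\omega=1$.
\end{lemma}
\begin{proof}
By Lemmas \ref{local} and \ref{gcd} and by \eqref{size}, we may assume that
$e=e(v)\leq X^{C_3\eta}$. Each orbit gives a pair $(K,u)$ with
$|\Delta(K)|\ll X/Z^2$ and $|u|\ll Y$. By Theorem \ref{input}(a), there are
$O(X^{1/2+\epsilon}Y^{d-1}/Z)$ such pairs. It is therefore enough to show that
each pair comes from $O(e^{O(1)}X^\epsilon)$ orbits.

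Lift $u$ to $\alpha\in\cO_K$. Let $j$ be the index of
$\Z+\Z\alpha+\cdots+\Z\alpha^{d-2}$ in its saturation in $\cO_K$. Then $j^2$
divides both Gram determinants $\Delta_1$ and $\Delta_2$, so $j\leq e$. The
group $\cO_K/\Z[\alpha]$ has a subgroup of order $j$ with cyclic quotient. It
therefore has $O(j^{O(1)}X^\epsilon)$ subgroups, and this bounds the number of
orders containing $\alpha$. If such an order has content $k$, then
$\alpha\in\Z+k\cO_K$, and so $k\mid j$. The claim follows from (P3).
\end{proof}

\subsection{Invariance of the main term}

For squarefree $q$, let $\omega_q$ be the indicator function of the classes
modulo $q^2$ which are non-maximal at every prime dividing $q$. For
$x\in V_0(\Z)$, let $\bar\omega_q(x)$ be its mean value on $x+V_+(\Z)$. By
Lemma \ref{structure}(a), the right side of \eqref{avg} equals
\begin{equation}\label{unfold}
\int_{H(\R)\ba/P(\Z)}\ \sum_{v\in V_\geq(\Z)^\gen}\omega(v)F(vg^{-1})\,dg.
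\end{equation}
The coordinates of $V_0$ have short ranges, so we keep the sum over them. We
replace the sum over $V_+$ by an integral, and define
\[
\cM_q(X,Y)=\int_{H(\R)\ba/P(\Z)}\ \sum_{x\in V_0^\circ(\Z)}\bar\omega_q(x)
\int_{V_+(\R)}F((x+v')g^{-1})\,dv'\,dg\ \in[0,\infty].
\]

\begin{proposition}\label{invariance}
The ratio $\cM_q(X,Y)/(X^{1/2}Y^{d-1})$ does not depend on $Y$.
\end{proposition}
\begin{proof}
Write $g=km\ba\nu$, where $k\in\cK$, $m\in M(\R)/M(\Z)$, and $\nu$ runs over
the unipotent radical of $P(\R)$ modulo its integer points. Up to a constant,
\[
dg=X^{-1/2}Y^{d-1}|\det(\Ad\,m|\mathfrak n_Q)|\,dk\,dm\,d\nu.
\]
Put $\bar F(x)=\int_{V_+(\R)}F(x+v')\,dv'$. The inner integral in $\cM_q$ is
$|\det(m\ba|V_+)|\,\bar F(x(m\ba)^{-1})$. For a function $\phi$ on $V_0(\R)$,
set
\[
\phi^m(x)=\frac{\phi(xm^{-1})}{|\det(m|V_0)|},\qquad
\Psi(\phi)=\int_{M(\R)/M(\Z)}\ \sum_{x\in V_0^\circ(\Z)}
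\frac{\bar\omega_q(x)}{|J(x)|}\,\phi^m(x)\,dm.
\]
Since $\det(m\ba|V)=X$, the transformation law for $J$ shows that, up to the
same constant,
\[
\cM_q(X,Y)=X^{1/2}Y^{d-1}\,\Psi(\phi^{\ba}),\qquad\phi=|J|\bar F.
\]

The measure $\Psi$ on $V_0^\circ(\R)$ satisfies $\Psi(\phi^m)=\Psi(\phi)$ for
all $m\in M(\R)$, and so does Lebesgue measure. On each open orbit, $\Psi$ is
therefore a constant multiple of Lebesgue measure. (If $\Psi$ is not locally
finite on an orbit, then it is infinite on every nonempty open subset of that
orbit. As $\phi$ is continuous and nonnegative, we may then take the constant
to be $\infty$.) The element $\ba$ lies in the identity component of
$\widetilde M(\R)$, so it preserves each orbit. Hence
$\Psi(\phi^{\ba})=\Psi(\phi)$.
\end{proof}

Put $\theta=\sqrt\eta$. Let $\Omega\subset H(\R)\ba/P(\Z)$ be the image of the
elements $kt_w\nu$ with $\nu$ bounded as before and $|w-w_0|\leq\theta$.

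\begin{lemma}\label{modeltail}
For some $c=c(y_0)>0$, the complement of $\Omega$ contributes
$O(\|\Phi\|X^{1/2-c\theta}Y^{d-1})$ to $\cM_q$, uniformly in $q$.
\end{lemma}
\begin{proof}
The quotient by $P(\Z)$ is covered by the elements $kt_w\nu$ for which $\nu$
is bounded and $\beta(w)\geq-O(1/\log X)$ for the simple roots $\beta$ of $M$.
A point $x$ contributes only if $|\chi(x)|\ll X^{w(\chi)}$ for all $\chi$ in
$V_0$. Let $\pi$ be a pivot in $V_0$. Since $x+V_+(\Q)$ contains a generic
point, (P4) gives $\chi\leq\pi$ in $V_0$ with $\chi(x)\neq0$. The difference
between $\pi$ and $\chi$ is a sum of simple roots of $M$. Hence
$w(\pi)\geq-O(1/\log X)$.

Counting the points $x$ and using \eqref{haar}, we see that the contribution
at $w$ is $O(\|\Phi\|X^{1/2-\df_0(w)}Y^{d-1})\,d^\times t_w$, where
\[
\df_0(w)=\sum_\beta\beta(w)+\sum_{\chi\in V_-}w(\chi)+\sum_{\chi\in V_0}\min(0,w(\chi)).
\]
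Define $\Theta_0$ in the same way as $\Theta$, but using $\df_0$, and with $l$
running only over the simple roots of $M$ and the pivots in $V_0$. It is
positively homogeneous of degree one in $w-w_0$. If $y_0<y_+$, then
$\Theta_0=\Theta$ near $w_0$, and so $\Theta_0(w)\gg|w-w_0|$ for all $w$. If
$y_0=y_+$, then $M=L$ and $\df_0=\sum\beta$, so the same inequality is clear.

For the weights which contribute, every term of $\Theta_0$ other than the one
involving $\df_0$ is $O(\eta)$. Thus $\df_0(w)\gg|w-w_0|$ whenever
$|w-w_0|>\theta$. Integrating over $w$ proves the lemma.
\end{proof}

\noindent{\bf Proof of Theorem \ref{input}(b):}
Let $I(\omega)$ be the part of \eqref{unfold} with $g\in\Omega$. Let
$\omega_{\max}$ be the indicator function of maximality. The pairs $(g,v)$
retained in Lemma \ref{local} have $v\in V_\geq$ and $g\in\Omega$. So
$2N^*(X,Y)-I(\omega_{\max})$ is negligible.

On generic points, $\omega_{\max}$ agrees with $\sum_{q\leq Z}\mu(q)\omega_q$
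unless $[\cO_K:\cO_v]>Z$, in which case the difference is $O(X^\epsilon)$.
Lemma \ref{nonmax} therefore gives
\[
2N^*(X,Y)=\sum_{q\leq Z}\mu(q)I(\omega_q)+O(\|\Phi\|X^{1/2-\eta}Y^{d-1}).
\]

Let $g\in\Omega$. By Lemma \ref{structure}(a), the points counted in
$I(\omega_q)$ lie in fibers $x+V_+$ with $x\in V_0^\circ(\Z)$. We add the
non-generic points of these fibers, using Lemma \ref{hit}. Along $V_+$, the
function $v\mapsto F(vg^{-1})$ has Lipschitz constant
$O(\|\Phi\|X^{-\gamma})$. We may thus replace its sum over each class modulo
$q^2$ by the corresponding integral. By \eqref{size} and Lemma
\ref{modeltail},
\[
I(\omega_q)=\cM_q(X,Y)+O\bigl(\|\Phi\|X^{1/2}Y^{d-1}
(q^2X^{-\gamma/3+O(\theta)}+X^{-c\theta})\bigr).
\]
In particular, $\cM_q$ is finite. Since $Z=X^{C_4\eta}$ and
$\theta=\sqrt\eta$, for small $\eta$ we obtain
\[
\frac{N^*(X,Y)}{Y^{d-1}}=\frac12\sum_{q\leq Z}\mu(q)\frac{\cM_q(X,Y)}{Y^{d-1}}
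+O(\|\Phi\|X^{1/2-\eta}).
\]
By Proposition \ref{invariance}, the sum on the right does not depend on $Y$.
This proves part (b), and completes the proof of Theorem \ref{input}. $\Box$

\end{document}
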